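\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\rm E}}
\newcommand{\po}{p_{\rm out}}
\newcommand{\pa}{p_{\rm a}}
\newcommand{\g}{\hat{\gamma}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\begin{document}

\title{Outage Analysis of Multi-antenna Small Cell Networks without the Independent Thinning Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a small cell network, a base station (BS) transmits only if its cell contains a user. The Toeplitz expression of Li, Zhang and Letaief for the outage probability, like its later extensions, approximates the active BSs by a Poisson process. In this paper, the approximation is removed. We first express the exact outage probability by a series of explicit Toeplitz matrices, which converges geometrically for every BS-user density ratio $\rho$, every threshold $\g$ and every number of antennas $M$. We then characterize the exponential decay rate in $M$ for all parameters, and show that it has a phase transition which the approximation misses. Above a critical ratio $\rho_c$, the outage probability equals $(1+1/\g)^{-M}\exp(\Theta(M^{1/3}))$. In this regime, further densification does not improve the decay rate, and the Poisson expression is too large by a factor exponential in $M$, whatever positive activity probability is used in it. For every pathloss exponent $\alpha\geq4$, we prove that $\rho_c<2$.
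\end{abstract}

\begin{IEEEkeywords}
Stochastic geometry, Poisson--Voronoi tessellation, void cells, outage probability, Toeplitz matrix, large deviations.
\end{IEEEkeywords}

\section{Introduction}

When base stations (BSs) are about as numerous as users, many cells are empty and their BSs stay silent. This is a main reason why densification improves the signal-to-interference ratio (SIR). However, whether a BS is silent depends on the size of its cell, and hence on the positions of its neighbors. The interferers are therefore not a Poisson point process (PPP), even if the BSs and the users are. In this paper, we analyze the outage probability with this dependence retained.

\subsection{Related Works and Motivation}

The outage probability of a fully loaded Poisson network was obtained in \cite{Andrews11}. To account for empty cells, Lee and Huang \cite{Lee12} approximated the active BSs by an independent thinning of all BSs. Under this approximation, Li, Zhang and Letaief \cite[Theorem 1]{Li14} expressed the outage probability with $M$ antennas through the inverse of a Toeplitz matrix, and they found its decay rate in $M$. Yu \emph{et al.} \cite{Yu18} extended the Toeplitz representation to general interference gains, and matrix transforms of Poisson shot noise were studied further in \cite{Olson24}. Empty cells have also been treated with other association rules \cite{Liu15} and pathloss models \cite{Ding17}. In all the resulting outage expressions, the interferers are Poisson, and where empty cells are modeled, this step is supported by simulation.

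For non-Poisson interferers, Ganti, Baccelli and Andrews \cite{Ganti11} gave a factorial moment expansion of the outage probability of a link of fixed length. It takes the product densities of the transmitters as input. In our problem these are not available in closed form, and the link length is random and correlated with the BS activities. Torrisi and Leonardi \cite{Torrisi13} showed that repulsion in the Ginibre model makes the tail of the interference much lighter. This suggests that the neglected dependence may matter when outage is rare, which is where simulation is least informative. To our knowledge, neither an exact expression nor the decay rate has been obtained for the actual process of active BSs.

\subsection{Contributions}

We first remove the thinning hypothesis from \cite[Theorem 1]{Li14}. Theorem \ref{Thm:Exact} gives the outage probability for all parameters, with an explicit truncation error, and allows the general interference gains of \cite{Yu18}.

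We then determine the decay rate in $M$ at every load (Theorem \ref{Thm:Rate}). The rate saturates at a finite BS-user density ratio. Beyond this ratio, we obtain matching upper and lower bounds on the order of the second term of $\log\po$, which is $M^{1/3}$. Neither the saturation nor this term appears under independent thinning.

Several of our tools are classical. These are power series in the density of a PPP \cite{Zazanis92,Ganti11}, the calculation of Voronoi moments from unions of empty discs \cite{Gilbert62,Foss96}, the subadditive construction of a pressure \cite{Ruelle69}, and the connection between Voronoi cells near a large hole and convex hulls \cite{Calka05}.

\subsection{Paper Organization}

Section \ref{Sec:Model} describes the model. Section \ref{Sec:Outage} states the main results, and Section \ref{Sec:EE} applies them to throughput and energy efficiency. Section \ref{Sec:Num} gives a numerical example, and Section \ref{Sec:Conc} concludes. The longer proofs are in the Appendix, and Table \ref{tab} collects the notation.

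\begin{table}[h]
\centering\small
\caption{Main notation}\label{tab}
\begin{tabular}{|c|l|}\hline
Symbol & Meaning\\ \hline
$\rho$, $\beta$ & Density ratio $\lambda_b/\lambda_u$ and load $\beta=1/\rho$\\
$M$, $\alpha$, $\g$ & Number of BS antennas, pathloss exponent, SIR threshold\\
$V(x;X)$ & Voronoi cell of $x$ with respect to the point set $X$\\
$B(x,r)$ & Disc with center $x$ and radius $r$\\
$|\cdot|$ & Norm of a point, or area of a set\\
$\varphi(v)$ & $1-e^{-\beta v}$, with $\varphi(\infty)=1$\\
$\bI$, $\bJ$ & $M\times M$ identity matrix and lower shift matrix ($\bJ^M=\mathbf{0}$)\\
$\|\cdot\|_1$ & Maximum absolute column sum\\ \hline
\end{tabular}
\end{table}

\section{System Model and Network Performance Metrics}\label{Sec:Model}

\subsection{The Network Model}

We use the interference-limited model of \cite{Li14}. The BSs $\Phi$ and the users form independent PPPs in $\mathbb{R}^2$ with densities $\lambda_b$ and $\lambda_u$. The SIR is invariant under scaling, so in its analysis we take $\lambda_b=1$ and $\lambda_u=\beta$. A BS $x$ is active if its cell $V_x=V(x;\Phi)$ contains a user. The activity probability is $\pa=\E[\varphi(|V|)]$, where $V$ is the typical Poisson--Voronoi cell. It increases strictly from $0$ to $1$ with $\beta$.

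The typical user is added at the origin $o$ and is served by the nearest BS $x_0$. With $r_0=|x_0|$, we have $\pi r_0^2\sim{\rm Exp}(1)$, and given $x_0$, the other BSs form a PPP outside $B(o,r_0)$. Given $\Phi$, the BSs $x\neq x_0$ are active independently with probabilities $\varphi(|V_x|)$. The SIR is $g_0/I$, where
\begin{equation}
I=\sum_{x\neq x_0,\ x\ {\rm active}}g_x\left(r_0/|x|\right)^{\alpha},\qquad\alpha>2.
\end{equation}
With Rayleigh fading and maximal ratio transmission, $g_0$ is gamma distributed with shape $M$ and unit scale, and $g_x\sim{\rm Exp}(1)$. The gains are independent of each other and of the locations.

\subsection{Network Performance Metrics}

The outage probability is $\po=\Pr(g_0\leq\g I)$. As in \cite{Li14}, the network throughput and the energy efficiency are defined by
\begin{equation}\label{eq:metrics}
R_{\rm a}=\lambda_b\pa(1-\po)R_0,\qquad
\eta_{\rm EE}=\frac{(1-\po)R_0}{P_{\rm t}/\eta+MP_{\rm c}+P_0/\pa}.
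\end{equation}
Here $R_0=\log_2(1+\g)$, $\eta$ is the amplifier efficiency, and $P_{\rm t}$, $P_{\rm c}>0$ and $P_0$ are the transmit, per-antenna and static powers.

\section{Outage Probability Analysis}\label{Sec:Outage}

In this section, we give the exact outage probability, analyze it for large $M$, and compare it with the approximation.

\subsection{An Exact Expression}

Let $g$ have the distribution of the interference gains. Define the lower triangular Toeplitz matrices
\begin{equation}
\bF(x)=\bI-\E\left[e^{-\g g|x|^{-\alpha}(\bI-\bJ)}\right],\qquad
\mathbf{K}=\frac1\pi\int_{|x|>1}\bF(x)\,dx,
\end{equation}
and denote their diagonal entries by $f(x)$ and $k_0$. We have $k_0<\infty$ if $\E[g^{2/\alpha}]<\infty$. For $g\sim{\rm Exp}(1)$, $f(x)=\g/(\g+|x|^\alpha)$ and $\bF=f\bI-(1-f)\sum_{m\geq1}f^m\bJ^m$. If the BSs were active independently with a fixed probability $p$, then by \cite[Theorem 1]{Li14} and \cite{Yu18} the outage probability would be
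\begin{equation}\label{eq:PPP}
\tilde p_{\rm out}(p)=1-\left\|(\bI+p\mathbf{K})^{-1}\right\|_1 .
\end{equation}

The exact expression is built from configurations in which $n$ users activate $k$ interferers. Fix $x_0=(1,0)$. Let $\mathcal{D}_{n,k}$ be the set of tuples $(x_1,\ldots,x_k,y_1,\ldots,y_n)$ of points in the plane such that:
\begin{itemize}
\item $|x_i|>1$ for $1\leq i\leq k$;
\item when each $y_j$ is assigned to the nearest of $x_0,\ldots,x_k$, the point $x_0$ receives none of them, and every other $x_i$ receives at least one.
\end{itemize}
Let $U$ be the area of the union of $B(o,1)$ and the $n$ discs $B(y_j,\min_i|y_j-x_i|)$, and put
\begin{equation}\label{eq:Cn}
\mathbf{C}_n=\pi\sum_{k=1}^n\binom{n+k}{k}\int_{\mathcal{D}_{n,k}}\frac{\bF(x_1)\cdots\bF(x_k)}{U^{n+k+1}}\,dx\,dy .
\end{equation}
These Toeplitz matrices do not depend on the BS or user density.

\begin{theorem}\label{Thm:Exact}
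Let the interference gains be i.i.d., nonnegative and satisfy $\E[g^{2/\alpha}]<\infty$, and let $b=1/(7+54k_0)$. For all $\rho>0$, $\g>0$, $\alpha>2$ and $M\geq1$,
\begin{equation}\label{eq:Exact}
\po=1-\left\|\bI+\sum_{n=1}^\infty\frac{\mathbf{B}_n}{(1+b\rho)^n}\right\|_1,\qquad
\mathbf{B}_n=\sum_{j=1}^n\binom{n-1}{j-1}(-b)^j\mathbf{C}_j .
\end{equation}
Moreover, $\|\mathbf{B}_n\|_1\leq6(2n)^{M-1}$. Hence truncation after $m$ terms causes an error of at most $6\sum_{n>m}(2n)^{M-1}(1+b\rho)^{-n}$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:Exact}.
\end{IEEEproof}

\begin{remark}
The dimension of the integrals in \eqref{eq:Cn} grows with $n$, so \eqref{eq:Exact} is much more costly to evaluate than \eqref{eq:PPP}. It converges fastest in dense networks, where $\rho$ is large.
\end{remark}

\subsection{The Effect of the Number of BS Antennas}

From now on, $g\sim{\rm Exp}(1)$. For $0\leq w\leq1$ and $u>1$, write
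\[
s_w(u)=\frac{w}{u^{\alpha/2}-w}.
\]
After a change of variables, \cite[Property 4]{Li14} gives, for $0<p\leq1$,
\begin{equation}\label{eq:PPPrate}
\lim_{M\to\infty}\tilde p_{\rm out}(p)^{-1/M}=1+\frac{\tilde w(p)}{\g},\qquad\text{where}\quad p\int_1^\infty s_{\tilde w(p)}(u)\,du=1 .
\end{equation}
The integral diverges at $w=1$, so $\tilde w(p)<1$ for every $p>0$.

For the actual network, let $N_L$ be the number of active BSs in $[0,L]^2$, without the added user. Define
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\lim_{L\to\infty}\frac{\log\E\left[(1+s)^{N_L}\right]}{L^2},\qquad
\Psi(w)=\int_1^\infty\Lambda(s_w(u))\,du .
\end{equation}

\begin{lemma}\label{Lem:Lambda}
The limit $\Lambda(s)$ exists for all $s\geq0$, and it is continuous and strictly increasing. Furthermore:
\begin{enumerate}
\item $\Lambda(s)/s\to\pa$ as $s\to0$. For $s>0$, we have $\Lambda(s)\leq s$ and
\begin{equation}\label{eq:sqrt}
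\Lambda(s)<\sqrt{1+2\beta s}-1 .
\end{equation}
\item $\Psi$ is finite, continuous and strictly increasing on $[0,1]$. For each $w>0$, $\Psi(w)$ is continuous and strictly decreasing in $\rho$.
\item There is a unique $\rho_c\in(0,\infty)$, depending only on $\alpha$, at which $\Psi(1)=1$. It satisfies $\rho_c<2$ for $\alpha\geq4$, and $\rho_c\to0$ as $\alpha\to\infty$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{App:Lambda}, which uses the estimate in Appendix \ref{App:Geo}.
\end{IEEEproof}

\begin{theorem}\label{Thm:Rate}
For $\rho<\rho_c$, let $w_*\in(0,1)$ be the solution of $\Psi(w)=1$. For $\rho\geq\rho_c$, let $w_*=1$. Then, for all $\rho>0$, $\g>0$ and $\alpha>2$,
\begin{equation}\label{eq:Rate}
\lim_{M\to\infty}\po^{-1/M}=1+\frac{w_*}{\g}.
\end{equation}
If $\rho>\rho_c$, there are constants $0<c<C<\infty$, depending on $\rho$, $\g$ and $\alpha$, such that for all large $M$,
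\begin{equation}\label{eq:Third}
\left(\frac{\g}{1+\g}\right)^Me^{cM^{1/3}}\leq\po\leq\left(\frac{\g}{1+\g}\right)^Me^{CM^{1/3}} .
\end{equation}
In particular, \eqref{eq:Third} holds whenever $\alpha\geq4$ and $\lambda_b\geq2\lambda_u$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:Rate}.
\end{IEEEproof}

Comparing \eqref{eq:PPPrate} with \eqref{eq:Lambda}, we see that independent thinning replaces $\Lambda(s)$ by its tangent $\pa s$. The true function grows at most like $\sqrt s$, because an additional interferer requires both a BS and a user. This makes $\Psi(1)$ finite and causes the transition. The lower bound in \eqref{eq:Third} comes from about $M^{1/3}$ BSs lying almost on a circle around the typical user. Their cells all reach into the disc, and the users there activate them.

\subsection{Key Properties of the Outage Probability}

The first property shows that \eqref{eq:PPP} cannot be repaired by a better choice of the activity probability.

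\begin{property}\label{Prop:Gap}
If $\rho\geq\rho_c$, then for every fixed $p\in(0,1]$ the ratio $\tilde p_{\rm out}(p)/\po$ grows exponentially in $M$.
\end{property}
\begin{IEEEproof}
By \eqref{eq:PPPrate} and \eqref{eq:Rate}, its $M$th root tends to $(\g+1)/(\g+\tilde w(p))>1$.
\end{IEEEproof}

Nevertheless, \eqref{eq:PPPrate} yields a guaranteed decay rate at every load.

\begin{property}
For every $\rho>0$, we have $w_*\geq\tilde w(\min\{1,1/\rho\})$.
\end{property}
\begin{IEEEproof}
Lemma \ref{Lem:Lambda} gives $\Lambda(s)\leq ps$ with $p=\min\{1,\beta\}$. Hence $\Psi(\tilde w(p))\leq1$.
\end{IEEEproof}

One might expect the approximation to become exact to first order as $\rho\to\infty$. For $M=1$, it predicts $\po\sim k_0/\rho$ \cite{Lee12}. The next property gives the true coefficient.

\begin{property}\label{Prop:Light}
As $\rho\to\infty$, we have $\po=c_M/\rho+O(\rho^{-2})$, where
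\[
c_M=2\pi\int_{\mathcal{D}_{1,1}}f(x_1)^M\,U^{-3}\,dx_1dy_1 .
\]
Moreover, $k_0-c_1\to{\rm Var}(|V|)>0$ as $\g\to\infty$.
\end{property}
\begin{IEEEproof}
The matrix in \eqref{eq:Exact} is nonnegative (Appendix \ref{App:Exact}) and equals $\bI-\mathbf{C}_1/\rho+O(\rho^{-2})$. The first column of $\bF$ sums to $f^M$, which proves the first claim.

Let $X(y)$ be the BS nearest to $y$. By \eqref{eq:coef} with $n=M=1$,
\[
c_1=\E\sum_{x\neq x_0}|V_x|f(x/r_0)=\int_{\mathbb{R}^2}\E[f(X(y)/r_0)]\,dy-\frac{\g}{1+\g}\E|V_{x_0}| .
\]
If $r_0$ is replaced by an independent copy, stationarity shows that the integral becomes $\int_0^\infty\g(\g+u^{\alpha/2})^{-1}du=k_0+1+o(1)$. The replacement changes the integrand by at most $2e^{-\pi|y|^2/4}$. Indeed, $r_0$ and $X(y)$ are determined by the disjoint discs of radius $|y|/2$ around $o$ and $y$, unless one of them is empty. For fixed $y$, both integrands tend to $1$ as $\g\to\infty$, so the total change is $o(1)$ by dominated convergence. Finally, $V_{x_0}$ is the area-biased typical cell, so $\E|V_{x_0}|=1+{\rm Var}(|V|)$.
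\end{IEEEproof}

\section{Throughput and Energy Efficiency Analyses}\label{Sec:EE}

Substituting \eqref{eq:Exact} into \eqref{eq:metrics} expresses both metrics without the thinning approximation. Theorem \ref{Thm:Rate} further determines the cost of a stringent outage target.

\begin{proposition}
Let $M(\tau)$ be the least $M$ with $\po\leq\tau$. As $\tau\to0$,
\[
M(\tau)\sim\frac{\log(1/\tau)}{\log(1+w_*/\g)},\qquad
\max_{M:\ \po\leq\tau}\eta_{\rm EE}\sim\frac{R_0\log(1+w_*/\g)}{P_{\rm c}\log(1/\tau)} .
\]
\end{proposition}
\begin{IEEEproof}
Since $\po$ is positive and decreasing in $M$, the first relation follows from \eqref{eq:Rate}. For $M\geq M(\tau)$, we have $\eta_{\rm EE}\leq R_0/(M(\tau)P_{\rm c})$. The choice $M=M(\tau)$ attains this bound asymptotically.
\end{IEEEproof}

By Lemma \ref{Lem:Lambda}, $w_*$ increases strictly with $\rho$ up to $\rho_c$ and is constant afterwards. Thus, to leading order, densification saves antennas and energy only until $\lambda_b=\rho_c\lambda_u$. This density does not depend on $\g$ or on the power model.

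\section{A Numerical Example}\label{Sec:Num}

Take $\alpha=4$, $\g=1$ and $\rho=2$. The fitted formula used in \cite{Li14} gives $\pa\approx0.373$. Equation \eqref{eq:PPPrate} becomes $\pa\sqrt{w}\,{\rm artanh}\sqrt w=1$, and it predicts a decay factor of about $1.982$ per antenna. By Theorem \ref{Thm:Rate}, the true factor is exactly $2$. The gap is small, and the factor $e^{\Theta(M^{1/3})}$ acts in the opposite direction. Our results therefore do not conflict with the good agreement with simulation reported in \cite{Li14} for small $M$. In Property \ref{Prop:Light}, the limit is ${\rm Var}(|V|)\approx0.280$ \cite{Gilbert62}.

\section{Conclusions}\label{Sec:Conc}

We obtained the outage probability of a multi-antenna small cell network without approximating the active BSs by a PPP, and characterized its decay rate in $M$ at every load. The rate saturates at a critical BS density, beyond which the correction to the exponent has order $M^{1/3}$.

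Two questions remain open. We have no closed form for $\Lambda$, and hence none for $\rho_c$ or for the rate below $\rho_c$. We also expect, but have not proved, that $\Lambda(s)<\pa s$ for all $s>0$. This would extend Property \ref{Prop:Gap}, with $p=\pa$, to every $\rho$.

\appendix

We repeatedly use the multivariate Mecke formula \cite[Theorem 4.4]{Last17}. For a PPP $\Phi$ of unit density and $h\geq0$, it states that
\[
\E\sum_{x_1,\ldots,x_k\in\Phi\ {\rm distinct}}h(x_1,\ldots,x_k,\Phi)=\int\E\,h(x_1,\ldots,x_k,\Phi\cup\{x_1,\ldots,x_k\})\,dx .
\]

\subsection{Proof of Theorem \ref{Thm:Exact}}\label{App:Exact}

\emph{Step 1: A matrix representation.} Given $\Phi$ and the gains, attach to the BSs $x\neq x_0$ independent Poisson variables $G_x$ with means $\g g_x(r_0/|x|)^\alpha$. Let $G$ be their sum over the active BSs. Given $I$, the variable $G$ is Poisson with mean $\g I$, so $1-\po=\Pr(G<M)=\|\E[\bJ^G]\|_1$. Also, $\E[\bI-\bJ^{G_x}\mid\Phi]=\bF(x/r_0)$.

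Given $x_0$, the set $\mathcal{S}=\{x:G_x\geq1\}$ is a PPP with density $f(x/r_0)$ outside $B(o,r_0)$. Its mean size $\pi r_0^2k_0$ is finite. Averaging over the users gives
\begin{equation}\label{eq:T}
\E[\bJ^G]=\bT(\beta)\triangleq\E\prod_{x\in\mathcal{S}}\left[e^{-\beta|V_x|}\bI+\left(1-e^{-\beta|V_x|}\right)\bJ^{G_x}\right].
\end{equation}

\emph{Step 2: An exponential moment.} Let $A=\sum_{x\in\mathcal{S}}|V_x|$. We show that $\E[e^{bA}]\leq2$.

Condition on $x_0$, and insert fixed points $x_1,\ldots,x_k$ outside $B(o,r_0)$. Divide the plane around each of them into six cones of angle $\pi/3$. In each of the $6k$ cones in turn, grow a circular sector from the apex until it meets a point of $\Phi\setminus\{x_0\}$. Every location in the cone beyond this sector is closer to that point than to the apex. Hence the sectors cover the $k$ cells of the inserted points.

By the strong Markov property of the PPP \cite{Zuyev99}, the process outside $B(o,r_0)$ and the earlier sectors is still Poisson given the past. The new area swept by each sector is thus conditionally dominated by an ${\rm Exp}(1)$ variable. Since the cells have disjoint interiors,
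\[
\E\left[e^{\frac17\sum_{i=1}^k|V_{x_i}|}\,\Big|\,x_0\right]\leq e^{\pi r_0^2/7}(7/6)^{6k}.
\]
As $b\leq1/7$, convexity gives $e^{bv}\leq1+7be^{v/7}$. Expanding the product over $\mathcal{S}$ and applying the Mecke formula, we get
\[
\E[e^{bA}\mid x_0]\leq e^{\pi r_0^2/7}\sum_{k\geq0}\frac{\left(7b(7/6)^6\pi r_0^2k_0\right)^k}{k!}\leq e^{\pi r_0^2(1/7+18bk_0)}\leq e^{\pi r_0^2/2}.
\]
The last expression has mean $2$.

\emph{Step 3: Analytic continuation.} Let $\beta$ be complex with ${\rm Re}\,\beta>-b/2$. Then $|e^{-\beta v}|\leq e^{bv/2}$ and $|1-e^{-\beta v}|\leq|\beta|ve^{bv/2}$. In the expansion of the product in \eqref{eq:T}, terms with $M$ or more factors $\bJ^{G_x}$ vanish. The norm of the product is therefore at most
\[
e^{bA/2}\sum_{j<M}\frac{(|\beta|A)^j}{j!}\leq\max\{1,2|\beta|/b\}^{M-1}e^{bA}.
\]
Hence $\bT$ is holomorphic on this half-plane, and
\begin{equation}\label{eq:Tbound}
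\|\bT(\beta)\|_1\leq2\max\{1,2|\beta|/b\}^{M-1}.
\end{equation}

\emph{Step 4: The Taylor coefficients.} Each factor in \eqref{eq:T} equals $\bI+(\bI-\bJ^{G_x})\sum_{m\geq1}(-\beta|V_x|)^m/m!$. The norms of all terms in the resulting expansion sum to at most $e^{2|\beta|A}$, so we may integrate term by term for $|\beta|\leq b/2$. The coefficient of $(-\beta)^n$ is
\begin{equation}\label{eq:coef}
\sum_{k=1}^n\frac1{k!}\,\E\sum_{\substack{x_1,\ldots,x_k\in\Phi\setminus\{x_0\}\\ {\rm distinct}}}\ \prod_{i=1}^k\bF(x_i/r_0)\sum_{\substack{m_1+\cdots+m_k=n\\ m_i\geq1}}\ \prod_{i=1}^k\frac{|V_{x_i}|^{m_i}}{m_i!}.
\end{equation}
The innermost sum is $1/n!$ times the measure of the tuples $(y_1,\ldots,y_n)$ whose set of nearest BSs is exactly $\{x_1,\ldots,x_k\}$.

Apply the Mecke formula to $x_0,\ldots,x_k$. These points and the $y_j$ must satisfy the constraints defining $\mathcal{D}_{n,k}$, up to a rotation and a scaling by $r=|x_0|$. The remaining BSs must avoid a union of discs of area $r^2U$, which has probability $e^{-r^2U}$. The integral over $x_0$ is then
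\[
\int_0^\infty2\pi r^{2n+2k+1}e^{-r^2U}dr=\frac{\pi(n+k)!}{U^{n+k+1}}.
\]
Thus \eqref{eq:coef} equals $\mathbf{C}_n$, and $\bT(\beta)=\bI+\sum_{n\geq1}(-\beta)^n\mathbf{C}_n$ near $0$.

\emph{Step 5: Euler's transformation.} The map $\beta=b\xi/(1-\xi)$ sends the unit disc onto the half-plane of Step 3. So $\bT$ has a power series in $\xi$ which converges for $|\xi|<1$. Since $(\xi/(1-\xi))^j=\sum_{n\geq j}\binom{n-1}{j-1}\xi^n$, its coefficients are the $\mathbf{B}_n$. Setting $\xi=1/(1+b\rho)$ gives \eqref{eq:Exact}. On the circle $|\xi|=n/(n+1)$ we have $|\beta|\leq bn$. Cauchy's estimate and \eqref{eq:Tbound} then give $\|\mathbf{B}_n\|_1\leq2e(2n)^{M-1}$.

\subsection{A Geometric Estimate}\label{App:Geo}

For a bounded Borel set $S$ and $\sigma\geq0$, define
\[
Z(S,\sigma)=\E\prod_{x\in\Phi\cap S}\left[1+\sigma\varphi\left(|V(x;\Phi\cap S)|\right)\right].
\]
Deleting BSs enlarges the remaining cells, and $\varphi\leq1$. Hence, for disjoint $S_1$ and $S_2$,
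\begin{equation}\label{eq:sub}
Z(S_1\cup S_2,\sigma)\leq Z(S_1,\sigma)Z(S_2,\sigma),\qquad1\leq Z(S,\sigma)\leq e^{\sigma|S|}.
\end{equation}

\begin{lemma}\label{Lem:Geo}
\begin{enumerate}
\item If $S$ is contained in an $a\times h$ rectangle and $h\leq H\leq a^2/h$, then
\begin{equation}\label{eq:rect}
\log Z(S,\sigma)\leq6a\sqrt{\sigma\beta hH}+16\sqrt{\sigma a^3/H}.
\end{equation}
\item Let $S$ be a square of side $\ell$. Let $Y$ count the $x\in\Phi\cap S$ for which $V(x;\Phi\cap S)$ is not contained in the concentric square of side $3\ell$. Then $\log\E[(1+\sigma)^Y]\leq16\ell\sqrt\sigma$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Consider a line parallel to the sides of length $a$, at distance $H$ from the rectangle. We first bound the measure of the $k$-tuples in the rectangle whose cells, with respect to the tuple, all meet this line.

Give the $i$th point coordinates $(\xi_i,d_i)$, where $|\xi_i|\leq a/2$ and $d_i\in[H,H+h]$ is its distance from the line. Then $\zeta_i=\xi_i^2+d_i^2$ lies in an interval of length $\Delta=a^2/4+2Hh+h^2$. The $i$th cell contains $(t,0)$ if and only if $i$ minimizes $\zeta_i-2t\xi_i$. So all the points $(\xi_i,\zeta_i)$ lie on their lower convex hull. In particular, when ordered by $\xi_i$, the $\zeta_i$ first decrease and then increase. Only $2^{k-1}$ of the $k!$ orderings have this form. The Jacobian of $(\xi,d)\mapsto(\xi,\zeta)$ is at least $2H$, so the measure is at most
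\begin{equation}\label{eq:line}
(a\Delta/H)^k/k! .
\end{equation}

Expanding the product, deleting the unselected points and applying the Mecke formula gives
\begin{equation}\label{eq:Zexp}
Z(S,\sigma)\leq\sum_{k\geq0}\frac{\sigma^k}{k!}\int_{S^k}\prod_{i=1}^k\varphi\left(|V(x_i;\{x_1,\ldots,x_k\})|\right)dx .
\end{equation}
Let $S'$ be the concentric $3a\times(h+2H)$ rectangle, so that $|S'|\leq9aH$. Put a point in class $0$ if its cell lies in $S'$. Otherwise, its cell meets one of the four lines bounding $S'$, and we put it in a corresponding class $1,\ldots,4$.

If class $0$ has $m$ points, the inequality of arithmetic and geometric means bounds their product in \eqref{eq:Zexp} by $(\beta|S'|/m)^m\leq(\beta|S'|)^m/m!$. For each other class, use $\varphi\leq1$, and note that its cells still meet the line after all other classes are deleted. Summing over the assignments to classes and using \eqref{eq:line}, we obtain
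\[
Z(S,\sigma)\leq\prod_{i=0}^4\sum_{m\geq0}\frac{(\sigma\mu_i)^m}{(m!)^2}\leq\exp\Big(2\sum_{i=0}^4\sqrt{\sigma\mu_i}\Big),
\]
where
\[
\mu_0=9\beta a^2hH,\qquad\mu_1=\mu_2=a\Delta/H,\qquad\mu_3=\mu_4=h(h^2/4+3a^2)/a .
\]
The assumptions imply $h\leq a$ and $ah\leq a^3/H$, so $\mu_1,\ldots,\mu_4\leq4a^3/H$. This proves \eqref{eq:rect}. For the second part, expand $(1+\sigma)^Y=\sum_k\binom Yk\sigma^k$ and repeat the argument with $a=h=H=\ell$. Class $0$ is now empty.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{Lem:Lambda}}\label{App:Lambda}

\emph{Existence.} Let $Q=[0,L]^2$, and let $N_L^+$ be the number of BSs in $Q$ that are active after all BSs outside $Q$ are deleted. Then $\E[(1+s)^{N_L^+}]=Z(Q,s)$. Tiling a large square by copies of $Q$ and using \eqref{eq:sub} shows that
\begin{equation}\label{eq:plus}
\Lambda^+(s)\triangleq\lim_{L\to\infty}L^{-2}\log Z(Q,s)=\inf_LL^{-2}\log Z(Q,s)\in[0,s].
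\end{equation}
This function is convex in $\log(1+s)$ and tends to $0$ as $s\to0$, so it is continuous.

Now let $L=\ell^2$ with $\ell$ an integer, and tile $Q$ by $\ell^2$ squares of side $\ell$. Call a BS $x\in Q$ \emph{sheltered} if it is farther than $6\ell$ from the boundary of $Q$, and is not counted by the variable $Y$ of its tile in Lemma \ref{Lem:Geo}. The cell of a sheltered BS lies in $B(x,3\ell)\subset Q$ and cannot be changed by BSs outside $Q$. Thus the number $N_L^-$ of active sheltered BSs depends only on the BSs and users in $Q$. If $N_L^{\rm u}$ counts the unsheltered BSs in $Q$, then
\[
N_L^-\leq N_L\leq N_L^+\leq N_L^-+N_L^{\rm u}.
\]
The boundary strip has area at most $24\ell^3$. By Lemma \ref{Lem:Geo} and the Cauchy--Schwarz inequality, for each fixed $t>0$,
\begin{equation}\label{eq:unsh}
\log\E[e^{tN_L^{\rm u}}]=O(\ell^3)=o(L^2).
\end{equation}
For $\kappa>1$, H\"older's inequality now gives $\kappa\log\E[e^{tN_L^+/\kappa}]\leq\log\E[e^{tN_L^-}]+o(L^2)$. Letting $\ell\to\infty$ and then $\kappa\downarrow1$, we obtain
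\begin{equation}\label{eq:minus}
\lim_{\ell\to\infty}L^{-2}\log\E[(1+s)^{N_L^-}]=\Lambda^+(s).
\end{equation}
Since $N_L$ is monotone in $L$, the limit in \eqref{eq:Lambda} exists, and $\Lambda=\Lambda^+$.

\emph{Part 1.} Jensen's inequality gives $\Lambda(s)\geq\pa\log(1+s)$. Together with convexity, this shows that $\Lambda$ is strictly increasing. By \eqref{eq:plus}, $\limsup_{s\to0}\Lambda(s)/s\leq\E[N_L^+]/L^2$ for each $L$. By \eqref{eq:unsh}, this bound tends to $\pa$ as $\ell\to\infty$.

Fix $q\in(0,1)$ and put $d=e^{q-1}/q\geq1$. The inequality $z\leq e^{z-1}$ with $z=q(1+s\beta v)$ gives $1+s\varphi(v)\leq de^{qs\beta v}$. The sheltered cells have total area at most $L^2$, so
\[
\E[(1+s)^{N_L^-}]\leq e^{qs\beta L^2}\,\E[d^{\#(\Phi\cap Q)}]=e^{(qs\beta+d-1)L^2}.
\]
Since $e^{q-1}<q+(1-q)^2/2$, we get $\Lambda(s)<qs\beta+(1-q)^2/(2q)$. The choice $q=(1+2\beta s)^{-1/2}$ gives \eqref{eq:sqrt}.

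\emph{Part 2.} The function $\sqrt{1+2\beta s_1(u)}-1$ is integrable on $(1,\infty)$. The claims about $w$ follow from \eqref{eq:sqrt} and dominated convergence. For $\kappa\geq1$, we have $\varphi(v)\leq\varphi(\kappa v)\leq\kappa\varphi(v)$. Displaying the load as a second argument, we deduce that
\[
\Lambda(s;\beta)\leq\Lambda(s;\kappa\beta)\leq\Lambda(\kappa s;\beta).
\]
So $\Lambda$ and $\Psi$ are continuous and nondecreasing in $\beta$. For $w>0$, the increase of $\Psi(w)$ is strict, because the slope $\pa$ of $\Lambda$ at $0$ increases strictly.

\emph{Part 3.} By \eqref{eq:sqrt} and dominated convergence, $\Psi(1)\to0$ as $\beta\to0$, and also as $\alpha\to\infty$ with $\beta$ fixed. For large $\beta$, change the BS density in $Q$ from $1$ to $z=1+s$. This gives $Z(Q,s)=e^{sL^2}\E_z[z^{N_L^+-\#(\Phi\cap Q)}]$. By Jensen's inequality,
\[
\Lambda(s)\geq s-\left(1-\pa(\beta/z)\right)z\log z,
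\]
where $\pa(\beta/z)$ is the activity probability at load $\beta/z$. Thus $\Lambda(s)\to s$ as $\beta\to\infty$, and $\Psi(1)\to\infty$ by Fatou's lemma. With Part 2, this proves that $\rho_c$ exists, is unique, and tends to $0$ as $\alpha\to\infty$. Finally, for $\alpha\geq4$ and $\beta=1/2$, \eqref{eq:sqrt} gives
\[
\Psi(1)<\int_1^\infty\left(\frac{u}{\sqrt{u^2-1}}-1\right)du=1,
\]
so $\rho_c<2$.

\subsection{Proof of Theorem \ref{Thm:Rate}}\label{App:Rate}

Given $r_0=r$, we describe the distance of a point $x$ by $u=|x|^2/r^2$. Note that $\E[e^{wgu^{-\alpha/2}}]=1+s_w(u)$. Positive constants $c$ and $C$ may change from line to line.

\emph{Step 1: Reduction to the interference.} By Markov's inequality,
\begin{equation}\label{eq:up}
\po\leq(1+w/\g)^{-M}\,\E[e^{wI}].
\end{equation}
Conversely, suppose that $\Pr(I>t)\geq e^{-wt+h(t)}$ for all large $t$, where $w>0$ and $h$ is nondecreasing. For $k\geq0$ measurable, the gamma density gives $\E[e^{-wg_0/\g}k(g_0/\g)]=(1+w/\g)^{-M}\E[k(g_0/(\g+w))]$. Since $\Pr(g_0\geq M/2)\to1$, it follows that for large $M$,
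\begin{equation}\label{eq:low}
\po\geq\tfrac12(1+w/\g)^{-M}\exp h\Big(\frac{M}{2(\g+w)}\Big).
\end{equation}

\emph{Step 2: The exponential upper bound.} For $R\subset\{u>1\}$, define $Z_w(R)$ as $Z(R,\sigma)$, but with the variable weight $s_w(u)$ in place of $\sigma$. It is submultiplicative as in \eqref{eq:sub}, and $Z_w(R)\leq\exp\int_Rs_w\,dx$. Averaging over the gains and the users, and deleting $x_0$, gives
\begin{equation}\label{eq:mgf}
\E[e^{wI}\mid r_0=r]\leq Z_w(\{u>1\}).
\end{equation}
Fix $w\leq1$ and $u_0\geq1$, not both equal to $1$, and fix $\delta>0$. We claim that for all $r>0$,
\begin{equation}\label{eq:bulk}
\log Z_w(\{u>u_0\})\leq(\Psi(w)+\delta)\pi r^2+C .
\end{equation}
Using upper Riemann sums and then \eqref{eq:plus}, choose $u_0<u_1<\cdots<u_m$ and $L$ such that
\[
\sum_{j=1}^m(u_j-u_{j-1})\frac{\log Z([0,L]^2,s_w(u_{j-1}))}{L^2}+\int_{u_m}^\infty s_w(u)\,du<\Psi(w)+\frac\delta2 .
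\]
The annulus $u_{j-1}<u\leq u_j$ has area $\pi r^2(u_j-u_{j-1})$. It splits into grid squares of side $L$ and a remainder of area $O(r+1)$, on which $s_w$ is bounded. Submultiplicativity gives \eqref{eq:bulk}.

If $w<w_*$, then $w<1$ and $\Psi(w)<1$. As $\pi r_0^2\sim{\rm Exp}(1)$, \eqref{eq:mgf} and \eqref{eq:bulk} imply $\E[e^{wI}]<\infty$. By \eqref{eq:up}, $\liminf_M\po^{-1/M}\geq1+w_*/\g$.

\emph{Step 3: The upper bound in \eqref{eq:Third}.} Let $\rho>\rho_c$, so that $\Psi(1)<1$. Take $w=1-\varepsilon$ with $0<\varepsilon\leq\nu\leq1/2$, where $\nu$ will be fixed below. We estimate the contribution of the layer $1<u\leq1+\nu$.

Put $v_j=2^j\varepsilon$ for $j\geq0$, and divide the layer into the rings $v_j\leq u-1+\varepsilon<2v_j$. Only indices with $v_j\leq2\nu$ occur. On ring $j$, we have $s_w\leq1/v_j$ and $r\leq|x|\leq r(1+v_j)$. Cut this ring into at most $8v_j^{-1/2}$ sectors of angle at most $\sqrt{v_j}$. Each sector fits in a rectangle with $a=2r\sqrt{v_j}$ and $h=2rv_j$, so that $a^2/h=2r$. Apply \eqref{eq:rect} with
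\[
\sigma=1/v_j,\qquad H=2r\theta_j,\qquad\theta_j=\max\{v_j,\nu2^{-j/4}\}\in[v_j,1].
\]
Summing over the sectors gives
\[
\log Z_w(\text{ring }j)\leq192\,r^2\sqrt{\beta\theta_j}+256\,r\,v_j^{-1/4}\theta_j^{-1/2}.
\]
Geometric summation shows that $\sum_j\sqrt{\theta_j}\leq C\sqrt\nu$. Also, $v_j^{-1/4}\theta_j^{-1/2}\leq\varepsilon^{-1/4}\nu^{-1/2}2^{-j/8}$. Therefore, with an absolute constant $C$,
\begin{equation}\label{eq:layer}
\log Z_w(\{1<u\leq1+\nu\})\leq C\sqrt{\beta\nu}\,r^2+C\nu^{-1/2}\varepsilon^{-1/4}r .
\end{equation}

Outside the layer, use $s_w\leq s_1$ and apply \eqref{eq:bulk} with $w=1$ and $u_0=1+\nu$. Since $\Psi(1)<1$, we can fix $\nu$ and $\delta$ so small that, for all $r>0$ and $\varepsilon\leq\nu$,
\[
\log\E[e^{(1-\varepsilon)I}\mid r_0=r]\leq(1-c)\pi r^2+C\varepsilon^{-1/4}r+C .
\]
Integrating against $2\pi re^{-\pi r^2}$ yields $\E[e^{(1-\varepsilon)I}]\leq\exp(C\varepsilon^{-1/2})$. By \eqref{eq:up},
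\[
\po\leq(1+1/\g)^{-M}\exp\left(C\varepsilon M+C\varepsilon^{-1/2}\right).
\]
The choice $\varepsilon=M^{-2/3}$ gives the upper bound in \eqref{eq:Third}.

\emph{Step 4: The lower bound in \eqref{eq:Third}.} This step holds for every $\rho$. Let $n\geq3$ and $\omega=2\pi/n$. Restrict to $r^2=r_0^2\in[n,n+1]$, which has probability $(1-e^{-\pi})e^{-\pi n}$, and measure angles from $x_0$. For $1\leq i<n$, define
\begin{align*}
R_i&=\{x:|\arg x-i\omega|<\omega/8,\ 1<(|x|/r)^\alpha<1+n^{-2}\},\\
W_i&=\{y:|\arg y-i\omega|<\omega/8,\ r/4<|y|<r/2\}.
\end{align*}
Consider the event that the BSs in $B(o,2r)$ are exactly $x_0$ and one point $x_i$ in each $R_i$, and that each $W_i$ contains a user.

On this event, every $x_i$ is active. To see this, let $y\in W_i$ and $j\neq i$. The angle between $y$ and $x_i$ is at most $\omega/4$, while that between $y$ and $x_j$ is at least $3\omega/4$. Also, $|x_j|\geq r>|y|$ and $r^2\leq|x_i|^2\leq r^2(1+n^{-2})$. Hence
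\[
|y-x_j|^2-|y-x_i|^2\geq2r|y|\left(\cos\frac\omega4-\cos\frac{3\omega}4\right)-\frac{r^2}{n^2}\geq\frac{r^2}{n^2},
\]
because the bracket equals $2\sin(\omega/2)\sin(\omega/4)\geq4/n^2$. The BSs outside $B(o,2r)$ are farther from $y$ than $x_0$ is. Thus $W_i\subset V_{x_i}$.

We next bound the joint density of the contributions $t_i=g_{x_i}(r/|x_i|)^\alpha$ on this event. The sets $W_i$ are disjoint and have area at least $3\pi/64>1/7$, so the users contribute a factor of at least $\varphi(1/7)^{n-1}$. The absence of other BSs contributes $e^{-3\pi r^2}$. Write $(|x_i|/r)^\alpha=1+z_i$. After integration over the angle, the area element of $R_i$ is at least $\frac{\pi}{4\alpha}dz_i$. Given $z_i$, the density of $t_i$ is at least $e^{-(1+z_i)t_i}$, and
\[
\int_0^{n^{-2}}e^{-(1+z)t_i}dz\geq\frac{e^{-t_i}}{2t_i}\qquad\text{for }t_i\geq n^2 .
\]
So, on $[n^2,\infty)^{n-1}$, the joint density is at least $c_0^n\prod_ie^{-t_i}/t_i$, where $c_0>0$ depends only on $\alpha$ and $\beta$.

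Let $t>2n^3$. Integrate $t_1,\ldots,t_{n-2}$ over $[n^2,t/(2n)]$, and integrate $t_{n-1}$ over the unit interval on which $t<\sum_it_i<t+1$. On that interval, $n^2\leq t/2\leq t_{n-1}\leq t+1$. We obtain
\[
\Pr(I>t)\geq c_0^n\,\frac{e^{-t-1}}{t+1}\left(\log\frac{t}{2n^3}\right)^{n-2}.
\]
Take $n=\lfloor\kappa t^{1/3}\rfloor$, with $\kappa>0$ so small that $c_0\log(1/(2\kappa^3))\geq e$. Then $\Pr(I>t)\geq\exp(-t+ct^{1/3})$ for large $t$. By \eqref{eq:low}, this proves the lower bound in \eqref{eq:Third}. With Step 2, it also proves \eqref{eq:Rate} when $w_*=1$.

\emph{Step 5: The lower bound when $w_*<1$.} Fix $w\in(w_*,1)$, so that $\Psi(w)>1$. Using lower Riemann sums and then \eqref{eq:minus}, choose $1=u_0<\cdots<u_m$ and $L=\ell^2$ such that
\[
\sum_{j=1}^m(u_j-u_{j-1})\frac{\psi_j}{L^2}>1,\qquad\psi_j\triangleq\log\E\left[(1+s_w(u_j))^{N_L^-}\right].
\]
For a sufficiently large $a$, there are integers $m_j\geq0$ with $m_jL^2<a(u_j-u_{j-1})$ and $\sum_jm_j\psi_j>a$.

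Restrict to the event $\pi r_0^2\geq na$, which has probability $e^{-na}$. For large $n$, the annulus $u_{j-1}<u<u_j$ then contains $nm_j$ disjoint squares of side $L$. Keep only the active sheltered BSs of these squares, and lower their path gains to $u_j^{-\alpha/2}$. Given $x_0$, different squares contribute independently. Group them into $n$ blocks, each with $m_j$ squares from annulus $j$. This gives $I\geq X_1+\cdots+X_n$, where the $X_i$ are i.i.d., their law does not depend on $n$ or $x_0$, and
\[
\E[e^{wX_1}]=\exp\sum_jm_j\psi_j>e^a .
\]

Tilt the law of $X_1$ by $e^{wX_1}$. Since $w<1$ and $N_L^-$ is bounded by a Poisson variable, the tilted law has a finite mean $\mu>0$. By the law of large numbers under this law, for $0<\delta<\mu$ and large $n$,
\[
\Pr\Big(\Big|\sum_iX_i-n\mu\Big|<n\delta\Big)\geq\tfrac12e^{na}e^{-wn(\mu+\delta)}.
\]
Multiplying by $e^{-na}$ gives $\Pr(I>n(\mu-\delta))\geq\frac12e^{-wn(\mu+\delta)}$. Letting $\delta\downarrow0$ and then $w\downarrow w_*$, we find $\liminf_{t\to\infty}t^{-1}\log\Pr(I>t)\geq-w_*$. Now \eqref{eq:low}, with $h=0$ and any $w>w_*$, gives $\limsup_M\po^{-1/M}\leq1+w_*/\g$. Together with Step 2, this completes the proof.

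\end{document}
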